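\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Ladder}{\textsc{Ladder}}
\newcommand{\Price}{\textsc{Price}}
\newcommand{\calC}{\mathcal{C}}

\title{Tight Bounds for the Byzantine Secretary Problem\\ against a Clairvoyant Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Byzantine secretary model, green items arrive at random times and red items arrive at adversarial times. An algorithm that cannot see colors competes with the best green solution that omits the top green item. For $n$ items and a knapsack of size $K$, Bradac, Gupta, Singla and Zuzic obtained competitive ratio $1+\e$ when $K\ge \mathrm{poly}(\e^{-1}\log n)$. Their adversary must fix the red items before the green times are drawn.

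We remove this restriction and lower the budget. Our adversary knows all green arrival times in advance and also watches the algorithm's decisions. We show that the optimal competitive ratio against it is
\[
1+\Theta\Big(\frac1{\sqrt K}+\frac{\log n}{K}\Big)
\]
throughout the range $1\le K\le n/2$. Thus a budget of $\Theta(\e^{-2}+\e^{-1}\log n)$ is necessary and sufficient for ratio $1+\e$. If the benchmark omits the top $j$ green items, for any fixed $j$, the same tight bound holds with the $j$-times iterated logarithm in place of $\log n$.

The main tool is a pricing rule that becomes less sensitive near the prices at which it has spent time.
\end{abstract}

\section{Introduction}

Suppose that items are offered one at a time, and we may keep a set of total size $K$. If the order is uniformly random, we need to give up only an $O(1/\sqrt K)$ fraction of the optimal value~\cite{Kle,KRTV}. Bradac, Gupta, Singla and Zuzic~\cite{BGSZ} asked what remains of such guarantees when only part of the input is random. In their \emph{Byzantine} model, an adversary mixes any number of items of its own into the stream. Their main theorem says that a polylogarithmic budget suffices to get nearly all the value of the random part, apart from its best item.

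That adversary is blind in one respect: it places its items without knowing when the random ones arrive. It cannot answer a large bid with a larger one, or drive up a price just before a group of honest bidders shows up. Adversaries that move \emph{after} the random choices are standard in other semi-random models~\cite{FK}, and the survey~\cite{GS} asks about them for random-order problems. They can be very strong. For matching under adversarial injections, an adversary that knows the order can reproduce the worst case~\cite{GKRS}.

We show that this does not happen for the knapsack problem, and we determine the cost of such an adversary up to constant factors.

\subsection{Our Model}

There are $n$ items. Item $e$ has a value $v(e)\ge0$ and a size $s(e)\in[0,1]$, and is either green or red. The algorithm knows $n$ and the capacity $K\ge1$. When an item arrives, the algorithm sees its value, size and arrival time, but not its color, and decides irrevocably whether to select it. The selected items must have total size at most $K$. A \emph{clairvoyant} adversary generates the input as follows.
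\begin{itemize}[noitemsep]
\item It chooses the set $G$ of green items.
\item Each $e\in G$ gets an independent uniform arrival time $t_e\in[0,1]$. \emph{All these times are shown to the adversary.}
\item As time runs, the adversary inserts the red items and orders any simultaneous arrivals. It may also use the algorithm's past decisions.
\end{itemize}
The \emph{oblivious} adversary of~\cite{BGSZ} is the special case in which the red items are fixed in the first step.

Write $g_{\max}=g_1,g_2,\dots$ for the green items in non-increasing order of value. We keep the benchmark of~\cite{BGSZ}, who showed that $g_{\max}$ has to be excluded:
\[
V^*:=\max\{v(S): S\subseteq G\setminus\{g_{\max}\},\ s(S)\le K\}.
\]
Here $v(S)$ and $s(S)$ denote total value and total size. An algorithm is $\alpha$-competitive if its value satisfies $\E[\ALG]\ge V^*/\alpha$ against every adversary.

\subsection{Our Results}

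\begin{theorem}[Knapsack]\label{thm:main}
For all $K\ge1$ and $n\ge2$, there is an algorithm for Byzantine secretary on knapsacks whose competitive ratio against a clairvoyant adversary is
\[
1+O\Big(\frac1{\sqrt K}+\frac{\log n}K\Big).
\]
In particular, there is a constant $C$ such that it is $(1+\e)$-competitive whenever $K\ge C(\e^{-2}+\e^{-1}\log n)$.
\end{theorem}

The theorem of~\cite{BGSZ} uses a budget of order at least $\e^{-6}\log^2n$. Ghuge, Singla and Wang~\cite{GSW}, who also handle several resources, reduced this to $\e^{-2}$ times a factor polylogarithmic in $n/\e$. Both results are for the oblivious adversary. Theorem~\ref{thm:main} allows a clairvoyant one, and no logarithm multiplies $\e^{-2}$. For $K\ge\log^2n$, the loss has the same order as with no red items at all.

One would like to remove $n$ altogether and reach the budget $O(\e^{-2})$, a goal mentioned in~\cite{BGSZ} for their model. Against a clairvoyant adversary this is impossible, and both terms of Theorem~\ref{thm:main} are tight.

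\begin{theorem}[Lower Bound]\label{thm:lower}
There are constants $c,n_0>0$ such that, for $n\ge n_0$ and every integer $1\le K\le n/2$, every algorithm has competitive ratio at least $1+c\,(1/\sqrt K+(\log n)/K)$ against a clairvoyant adversary. This holds for unit sizes, and even if the adversary does not see the algorithm's decisions.
\end{theorem}

For a single item the optimal ratio is therefore $\Theta(\log n)$, whereas $O(\log^*n)$ is achievable against an oblivious adversary~\cite{AGMS}. So the two models are different. We do not claim that the term $(\log n)/K$ is needed in the oblivious model.

\medskip\noindent\textbf{Other Benchmarks.}
Let $V_j^*$ be the value of the best feasible subset of $G\setminus\{g_1,\dots,g_j\}$, and let $\log^{(j)}$ be the logarithm iterated $j$ times. Each further omitted item improves the dependence on $n$ by exactly one logarithm.

\begin{theorem}[Leaving Out $j$ Items]\label{thm:j}
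Fix $j\ge1$ and let $n$ be large enough. Theorems~\ref{thm:main} and~\ref{thm:lower} hold for the benchmark $V_j^*$, with $\log^{(j)}n$ in place of $\log n$ and with constants that depend on $j$.
\end{theorem}

\subsection{Related Work}

Argue, Gupta, Molinaro and Singla~\cite{AGMS} extended the Byzantine model to packing programs, with a constant ratio, and~\cite{GSW} improved that ratio to $1+\e$. The closest precedent for our adversary is due to Kesselheim and Molinaro~\cite{KM}. Their adversarial items may depend on the random order and on the algorithm's behavior. However, they are confined to time windows chosen in advance, and the guarantee degrades with the number of windows. We do not restrict the number or the positions of the red items.

We use several known ideas. Exponentially increasing prices go back to~\cite{AAP}, and increasing sequences are the classical hard inputs for online search~\cite{EFKT}. Prices driven by the gap between actual and planned consumption appear in~\cite{AD,GSW}. Without its reinforcement step, the rule of \S\ref{sec:price} is essentially the exponential pricing of~\cite{GSW}. Reinforcement is loosely analogous to adaptive step sizes~\cite{DHS}. From~\cite{BGSZ} we take the use of a random item to bound the scale, the separate treatment of instances with few valuable items, and the refinement of a scale estimate through iterated logarithms.

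\section{Preliminaries and Techniques}

For the upper bounds we rescale time to $[0,K]$, so that one unit of capacity corresponds to one unit of time. Put $B:=\sqrt K$. For a set $A$ of items and a time interval $J$, we write $A\cap J$ for the items of $A$ that arrive in $J$.

We first design a deterministic \emph{fractional} algorithm for $K$ larger than a suitable absolute constant. Taking a fraction $x$ of item $e$ is called \emph{buying mass} $x\,s(e)$, and it earns $x\,v(e)$. We may assume that all sizes are positive. Indeed, raising each size to at least $1/n$ adds at most $1$ to the size of the benchmark set, and dropping its least dense items restores feasibility at a relative cost of at most $2/K$. The \emph{density} of $e$ is $\rho(e):=v(e)/s(e)$.

\subsection{Two Useful Tools}

\paragraph{The Ladder.}
The subroutine $\Ladder(a,d,c)$ posts the price $ae^{x/d}$, where $x$ is the mass it has bought so far. It buys the current item continuously, as long as the price is below the item's density and $x$ is below the cap $c$. If $a=0$, it buys nothing.

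\begin{lemma}\label{lem:ladder}
Suppose $a>0$ and the ladder buys mass $x$ and value $U$. Then $U\ge da(e^{x/d}-1)$. If $x<c$, then also $U\ge\min\{1,d/s(A)\}\,v(A)-da$ for every set $A$ of items offered to it.
\end{lemma}
\begin{proof}
Let $p$ be the final price. Split $U$ into the payment $\int_0^xae^{z/d}dz=d(p-a)$ and a nonnegative surplus. This gives the first bound. If $x<c$, every item of density above $p$ was bought in full. With $\lambda=\min\{1,d/s(A)\}$, the surplus is then at least $\lambda\sum_{e\in A}s(e)(\rho(e)-p)\ge\lambda v(A)-dp$.
\end{proof}

\paragraph{Discrepancy.}
Let $A$ be a set of green items with $s(A)\le K$, and let $\gamma\in[1/B,1/4]$. Define $H(A,\gamma)$ as the least $H\ge1$ such that
\[
\big|s(A\cap J)-s(A)|J|/K\big|\le\gamma|J|/2+H\qquad\text{for all intervals }J\subseteq[0,K].
\]
The following routine estimate is proved in Appendix~\ref{app:disc}.

\begin{lemma}\label{lem:disc}
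For all $z\ge0$, we have $\Pr[\gamma H(A,\gamma)>4z+1]\le16K\gamma^2e^{-z/64}$.
\end{lemma}

\subsection{Our Techniques}

A clairvoyant adversary can correlate the algorithm's state with the future, so the next green item cannot be treated as a fresh sample. We instead prove inequalities that hold \emph{for every choice of red items}, with error terms that depend on the green times alone.

\medskip\noindent\textbf{Reinforced Prices (\S\ref{sec:price}).}
Consider a price that rises with purchases and falls with time. Fluctuations in the green arrivals make it dip, and the adversary can exploit each dip by selling slightly inferior items. There are about $\log K$ scales of fluctuation, and a direct estimate loses at least $V^*/\sqrt K$ on each. We therefore make the price harder to move near the places where it has been. After any loss, the price either stays high, which earns a profit covering the loss, or stays near one critical level, which makes later losses there smaller. The losses then become summable over the scales.

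\medskip\noindent\textbf{Finding the Scale (\S\ref{sec:general}).}
The pricing rule needs a starting price, and its error grows linearly with that price. We make the starting price proportional to the value collected in a short warm-up. If red items inflate it, they have already paid for the error.

\medskip\noindent\textbf{Lower Bounds (\S\ref{sec:lower}).}
The adversary hides one green item near the top of an increasing sequence, leaving $\Theta(\log n)$ candidates for its value. Covering all candidates when a second green item comes takes $\Theta(\log n)$ selections. The adversary can stage this situation many times before it really occurs.

\section{Knapsack Secretary against a Clairvoyant Adversary}\label{sec:upper}

\subsection{An Algorithm Given a Starting Price}\label{sec:price}

\paragraph{The Algorithm.}
The rule $\Price(q)$, for $q>0$, starts at some time $t_0$. It maintains a \emph{log-price} $\pi$ and a \emph{depth} function $f:\mathbb R\to\mathbb R_{>0}$. Initially
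\[
\pi=\ln q,\qquad f(u)=B\ \text{ for }u\le\ln q,\qquad f(u)=B/\ln K\ \text{ for }u>\ln q.
\]
Write $u_e:=\ln\rho(e)$. The state changes in three ways.
\begin{itemize}[noitemsep]
\item \emph{Buying.} An arriving item $e$ is bought continuously while $\pi<u_e$. Raising $\pi$ from $u$ to $u'$ takes mass $\int_u^{u'}f$.
\item \emph{Decay.} Between arrivals $\pi$ falls. Falling from $u'$ to $u$ takes time $\int_u^{u'}f$.
\item \emph{Reinforcement.} At each integer time $k>t_0$, before any arrivals at that time, add $1/(B\sqrt{|u-\pi|})$ to $f(u)$ for every $u\le\ln q$ with $0<|u-\pi|\le1$. This does not change $\pi$.
\end{itemize}
Each reinforcement adds at most $4/B$ to the integral of $f$, so all of them together add at most $4B$. Let $\pi(t)$ and $f_t$ denote the state after all events at time $t$. The \emph{backlog} above level $u$ is
\[
Q_u(t):=\int_u^{\max\{u,\pi(t)\}}f_t .
\]
While positive, it decreases at rate one. It jumps up by the mass bought at log-prices above $u$, and by the part of each reinforcement that lies between $u$ and $\pi$.

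\begin{lemma}[Mass]\label{lem:mass}
If $\Price(q)$ has bought value at most $P$ by time $t$, then it has bought mass at most $(t-t_0)+4B+(B/\ln K)\ln(1+P/q)$.
\end{lemma}
\begin{proof}
Take $u$ below all log-prices reached so far. The mass bought is at most $t-t_0+Q_u(t)-Q_u(t_0)$, and $Q_u(t)-Q_u(t_0)\le4B+(B/\ln K)(\pi(t)-\ln q)_+$. Raising the price from $q$ to $e^{\pi(t)}>q$ earns at least $(B/\ln K)(e^{\pi(t)}-q)$. Hence $e^{\pi(t)}\le q+P$.
\end{proof}

For a set $S$ of items, let $\theta(S)$ be the largest $y$ such that the items of $S$ with density at least $y$ have total size at least $3K/4$. Put $\theta(S)=0$ if $s(S)<3K/4$. Note that $\theta(S)\le2v(S)/K$. The next lemma is the main result of this subsection.

\begin{lemma}[Value]\label{lem:price}
Let $S$ be a set of green items with $s(S)\le K$. There is a random variable $\Xi\ge0$, determined by the arrival times of $S$, with $\E[\Xi]=O(v(S)/B)$ and the following property. For all $0\le t_0\le t_1\le K$, all positive $q\ge2\theta(S)$, and all choices of the other items, the value that $\Price(q)$ buys during $(t_0,t_1]$ is at least
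\[
v(S\cap(t_0,t_1])-5Bq-\Xi.
\]
\end{lemma}

\paragraph{The Analysis.}
Discard the items of value zero from $S$, and sort the rest by non-increasing density. Let $\gamma_i:=2^i/B$, and let $I$ be the largest integer with $\gamma_I\le1/4$. For $0\le i\le I$, let $S_i$ be the longest prefix of $S$ of size at most $(1-\gamma_i)K$. Put $S_{I+1}:=\emptyset$. \emph{Class $i$} is the set $\calC_i:=S_i\setminus S_{i+1}$.

Let $\theta_i$ be the density of the first item outside $S_i$, or zero if there is none, and let $\vartheta_i:=\ln\theta_i\in[-\infty,\infty)$. Then $\theta_0\le\dots\le\theta_I\le\theta(S)\le q/2$. Items of class $i$ have density at least $\theta_i$, and at most $\theta_{i+1}$ if $i<I$. Let $H_i:=H(S_i,\gamma_i)$ and $H_{I+1}:=0$. For $i\le I$ and every bounded interval $J\subseteq\mathbb R$,
\begin{equation}\label{eq:upper}
s(S_i\cap J)\le(1-\gamma_i/2)|J|+H_i.
\end{equation}

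For the analysis, stop all arrivals and reinforcements after $t_1$ and let the price decay forever. An item $e\in\calC_i$ that arrives in $(t_0,t_1]$ is \emph{exposed at level $u$} if
\[
u<\min\{u_e,\pi(t_e)\}\qquad\text{and}\qquad\int_u^{u_e}f_{t_e}<H_i.
\]
Define the \emph{exposure} of $e$ and the \emph{profit} of class $i$ by
\[
X_e:=s(e)\int e^u\,\mathbf 1[e\text{ is exposed at }u]\,du,\qquad
\Pi_i:=\frac{\gamma_i}2\int_{\vartheta_i}^\infty e^u\,\big|\{t\ge t_0:Q_u(t)\ge H_i\}\big|\,du.
\]
Items that arrive outside $(t_0,t_1]$ have $X_e=0$. In all cases $X_e\le v(e)$.

\begin{claim}\label{clm:level}
For every $i\le I$, the value bought is at least $v(S_0\cap(t_0,t_1])-\sum_{e\in S_0}X_e+\Pi_i-5Bq$.
\end{claim}
\begin{proof}
Fix a level $u$. Call $e\in S_0\cap(t_0,t_1]$ \emph{covered} if $u_e>u$ and $e$ is not exposed at $u$. Let $m_u$ be the mass bought from items of either color with $u_e>u$. Let $F_u$ be the sum of $Q_u(t_0)$ and all increases of $Q_u$ caused by reinforcement. We show that
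\begin{equation}\label{eq:level}
m_u+F_u\ \ge\ s(\text{covered items})+\mathbf 1[u\ge\vartheta_i]\cdot\frac{\gamma_i}2\,\big|\{t:Q_u(t)\ge H_i\}\big|.
\end{equation}
We have $F_u\le B(\ln q-u)+4B$ for $u<\ln q$, and $F_u=0$ otherwise. So $\int e^uF_u\,du\le5Bq$, and integrating \eqref{eq:level} against $e^u\,du$ proves the claim.

A covered item with $\pi(t_e)\le u$ is bought in full. It therefore suffices to prove \eqref{eq:level} within each maximal interval $[a,b)$ on which $Q_u>0$. For $t\in[a,b)$, the contribution of $[a,t]$ to the left side is at least $(t-a)+Q_u(t)$.

Let $\tau$ be the last time in $[a,b)$ at which one of the following holds:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $u\ge\vartheta_i$ and $Q_u(\tau)\ge H_i$;
\item a covered item $e$ arrives and is not bought in full.
\end{enumerate}
After $\tau$, all covered items are bought in full and the last term of \eqref{eq:level} receives nothing. If there is no such time, this is true of the whole interval and we are done.

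Note that if $u\ge\vartheta_i$, then all covered items lie in $S_i$. We find an index $k$ such that $Q_u(\tau)\ge H_k$, all covered items arriving in $[a,\tau]$ lie in $S_k$, and $k\ge i$ if $u\ge\vartheta_i$. In case (a), take $k=i$. In case (b), let $e'$ be last in the density order among the covered items arriving in $[a,\tau]$, and let $k$ be its class. The item $e'$ is not exposed although $u<\min\{u_{e'},\pi(t_{e'})\}$. Since $\pi(\tau)\ge u_e$ and $f$ only grows,
\[
Q_u(\tau)\ge\int_u^{u_e}f_\tau\ge\int_u^{u_{e'}}f_{t_{e'}}\ge H_k.
\]
In both cases \eqref{eq:upper} gives $(\tau-a)+Q_u(\tau)\ge s(S_k\cap[a,\tau])+\gamma_k(\tau-a)/2$, which proves \eqref{eq:level}.
\end{proof}

Fix an absolute constant $i_0$ with $\sum_{i\ge i_0}160\cdot2^{-i/4}\le1$. As $K$ is large, $I\ge i_0$. Call class $i$ \emph{regular} if $i\ge i_0$ and $H_i,H_{i+1}\le2^{-7i/8}B$.

\begin{claim}[Profit or Reinforcement]\label{clm:class}
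If class $i$ is regular and $r:=2^{i/8}$, then
\[
\sum_{e\in\calC_i}X_e\le\frac{160}{r^2}\,\Pi_i+O\Big(\frac{\ln r}r\Big)B\,\theta(S).
\]
\end{claim}
\begin{proof}
Assume $\calC_i\ne\emptyset$, and set
\[
\gamma:=\gamma_i=r^8/B,\qquad\delta:=r^{-4},\qquad D:=B/r,\qquad m:=\delta D/\gamma=K/r^{13}.
\]
Since $i\ge i_0$ and $r^8\le B$, we have $\delta\le1/100$, $\delta D\ge1$ and $m\ge4$. Regularity says that $H_i,H_{i+1}\le\delta D/r^2$.

At every level used below we have $f\ge D$. For $i<I$ these levels are at most $\vartheta_I+22\delta\le\ln q$, where $f\ge B$. For $i=I$ we have $r\ge\ln K$, so $f\ge D$ everywhere.

Every interval $J\subseteq(t_0,t_1]$ satisfies
\begin{equation}\label{eq:lower}
|J|-s(S_{i+1}\cap J)\le8\gamma|J|+\delta D.
\end{equation}
For $i<I$ this follows from $s(S_{i+1})\ge(1-2\gamma)K-1\ge(1-3\gamma)K$ and the definition of $H_{i+1}$. For $i=I$ it holds for all intervals, because $\gamma>1/8$.

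Cut $(t_0,\infty)$ into \emph{blocks} of length $m$, open on the left. By \eqref{eq:upper} and \eqref{eq:lower}, the class-$i$ items offered in one block have total size at most $10\delta D$. Call a block \emph{active} if one of these items is exposed at some level, and let $z$ be the largest $u_e$ among such items in the block. An item $e\in\calC_i$ can be exposed only at levels in $(u_e-\delta/r^2,u_e)$. Hence the class-$i$ exposure of an active block is at most
\begin{equation}\label{eq:block}
10\,\delta^2De^z/r^2.
\end{equation}
If $i<I$, set aside the at most two active blocks whose successor is not contained in $(t_0,t_1]$. They have $e^z\le\theta(S)$, so they fit in the error term. Consider any other active block.

\emph{The log-price stays above $z-19\delta$ throughout the next block.} This includes its left limits. To see it, note that $\pi>z-\delta$ when the item defining $z$ arrives. If the statement failed, there would be an open interval $J$ of length at most $2m$ during which $\pi$ passes from $z-\delta$ to $z-19\delta$ and stays between these levels. Items of $S_{i+1}$ have $u_e\ge z$, so those arriving in $J$ are bought in full. The backlog above $z-19\delta$ drops by at least $18\delta D$ during $J$. Thus $18\delta D\le|J|-s(S_{i+1}\cap J)$, while \eqref{eq:lower} bounds the right side by $17\delta D$. This is a contradiction.

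Let $y:=\max\{\vartheta_i,z-22\delta\}\le z$. The next block contains at least $m/2$ intervals $[k,k+1)$ with $k$ an integer. We distinguish two types of active block.

\emph{Profitable blocks: at least $m/4$ of these integers have $\pi(k-)\ge y+3\delta$.} Since $\delta D\ge1$, we have $\pi\ge y+2\delta$ on the corresponding unit intervals. There $Q_u\ge\delta D\ge H_i$ for every $u\in[y,y+\delta]$. So the next block contributes at least
\[
\frac\gamma2\cdot\frac m4\cdot\delta e^y\ \ge\ \frac{\delta^2De^z}{16}
\]
to $\Pi_i$. By \eqref{eq:block}, the profitable blocks have total exposure at most $160\,\Pi_i/r^2$.

\emph{Reinforcing blocks: all the others.} Now at least $m/4$ of the integers have $z-19\delta<\pi(k-)<y+3\delta$. This forces $y=\vartheta_i$, so $\vartheta_i\le z\le\vartheta_i+22\delta$. Consequently, whenever a class-$i$ item $e$ of the block is exposed at $u$, the interval $[u,u_e]$ lies in
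\[
U:=[\vartheta_i-\delta,\ \vartheta_i+22\delta].
\]
The interval $U$ does not depend on the block, and it lies below $\ln q$. Each of the $m/4$ values $\pi(k-)$ is within $41\delta$ of every point of $U$. So if the next block ends by $t_1$, its reinforcements raise $f$ almost everywhere on $U$ by at least
\[
\frac m4\cdot\frac1{7B\sqrt\delta}=\frac B{28r^{11}}.
\]
When the $\nu$-th reinforcing block begins, this has happened at least $\nu-2$ times. For $\nu\ge3$, each class-$i$ item in that block is therefore exposed on a set of levels of length at most $28r^4/(\nu-2)$. The exposed items have density at most $2\theta_i$ and total size at most $10\delta D=10B/r^5$. So the block has exposure at most $560B\theta_i/(r(\nu-2))$.

There are at most $r^{13}+1$ active blocks. Summing over $\nu$, and using \eqref{eq:block} for $\nu=1,2$, gives $O(B\theta_i\ln r/r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
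By Claim~\ref{clm:class} and the choice of $i_0$, the regular classes have total exposure at most $\max_i\Pi_i+C_0B\theta(S)$, for an absolute constant $C_0$. An irregular class $i<I$ has size at most $\gamma_iK+1$, and each of its items is exposed on a set of levels of length at most $H_i/B$. So its exposure is at most $2\gamma_iH_i\cdot B\theta(S)$. Class $I$ always has exposure at most $v(S)$. Finally, $v(S\setminus S_0)\le(B+1)\theta_0\le2B\theta(S)$. Claim~\ref{clm:level}, applied to the class of largest profit, now gives the stated bound with
\[
\Xi:=B\theta(S)\Big(C_0+2+\sum_{i<I\text{ irregular}}2\gamma_iH_i\Big)+v(S)\cdot\mathbf 1[I\text{ is irregular}].
\]
This depends only on the arrival times of $S$.

Since $K\gamma_i^2=4^i$, Lemma~\ref{lem:disc} gives $\E[(\gamma_iH_i)^2]=O((i+1)^2)$. It also shows that class $i$ is irregular with probability $O(4^i\exp(-2^{i/8}/256))$. By Cauchy--Schwarz, the sum in $\Xi$ has expectation $O(1)$. Class $I$ is irregular with probability $O(1/B)$. As $B\theta(S)\le2v(S)/B$, we get $\E[\Xi]=O(v(S)/B)$.
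\end{proof}

\subsection{An Algorithm for the General Case}\label{sec:general}

In this subsection we assume $K\ge C_1\ln n$ for a sufficiently large constant $C_1$. Choose $\ell$ between $100(B+\ln n)$ and $200(B+\ln n)$ so that $K/\ell$ is an integer, and put $\e:=\ell/K$. The \emph{checkpoints} $T_i:=i\ell$ cut time into \emph{epochs} $\I_i:=(T_{i-1},T_i]$.

\paragraph{The Algorithm.}
We run the rules below side by side. Each rule sees whole items, and the fraction $x_e$ that we take of $e$ is the largest fraction taken by any rule. Let $W_i$ be the total value $\sum_ex_ev(e)$ collected in the first $i$ epochs, with $W_0=0$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item\label{r:all} Take a $1/n$ fraction of every item.
\item\label{r:wide} In each epoch $i$, run a fresh $\Ladder(W_{i-1},1,\ell/2)$.
\item\label{r:search} Cut epoch $3$ into $\kappa:=\lceil K^{1/4}\rceil$ steps of length $h:=\ell/\kappa$. Start with the threshold $K^4W_2$. In each step, buy from items whose density is at least the threshold until mass $h/2$ is reached. If it is not reached, the step \emph{fails} and the threshold is halved.
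\item\label{r:price} Put $q:=W_3/(5B)$, $Y:=K^4W_3$ and $P:=K^3Y$. An epoch $i\ge4$ is a \emph{pricing epoch} if $W_{i-1}<Y$. These epochs are consecutive. Run a single copy of $\Price(q)$ through them, and halt it the moment its own value reaches $P$.
\item\label{r:late} The other epochs $i\ge4$ are \emph{late}. In each, run a fresh $\Ladder(W_{i-1}/K^2,\ \ell K^{-1/6},\ \ell/2)$.
\end{enumerate}

\paragraph{The Analysis.}
We first check that capacity is used at the right rate.

\begin{claim}\label{clm:rate}
The mass bought in the first $i$ epochs is at most $T_i+O(\ell)$.
\end{claim}
\begin{proof}
Rule~\ref{r:all} and the first three epochs use $O(\ell)$. In a late epoch, the two ladders together use at most $\ell$. Since $P/q=5BK^7$, Lemma~\ref{lem:mass} bounds the mass of rule~\ref{r:price} by its duration plus $O(B)$. By Lemma~\ref{lem:ladder}, rule~\ref{r:wide} buys mass at most $\ln(W_i/W_{i-1})$ in a pricing epoch $i$. Over all pricing epochs but the last, this sums to at most $\ln(Y/W_3)=4\ln K$. In the last one it buys at most $\ell/2$.
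\end{proof}

Write $V:=V^*$, assume $V>0$, and let $S^*$ attain $V$. Let $S^+:=S^*\cup\{g_{\max}\}$. Define weights by $w(e):=v(e)$ on $S^*$ and $w(g_{\max}):=\max_{e\in S^*}v(e)$. Then $w\le v$ and $w(S^+)\le2V$.

\begin{lemma}\label{lem:general}
There is a random variable $\Delta\ge0$, determined by the green arrival times, with $\E[\Delta]=O(\e V)$ and the following property. For every $i$ and every choice of red items,
\[
W_i\ge V-\Delta-w(S^+\cap(T_i,K]).
\]
\end{lemma}
\begin{proof}
We let $\Delta$ be the sum of the error terms that appear below. They include $v(S^*\cap(0,T_3])$, which has mean $3\e V$. They also include $V$ times the indicators of some bad events of probability $O(\e)$. We may thus assume that no bad event occurs, that $i\ge4$, and that $W_i<V$.

Since $e^{\ell/2}\ge nK^3$, Lemma~\ref{lem:ladder} applied to rule~\ref{r:wide} shows that, for any set $A$ of items arriving in epoch $k$,
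\begin{equation}\label{eq:grow}
W_{k-1}\ge\frac V{nK^3}\quad\Longrightarrow\quad W_k\ge\min\Big\{V,\ \frac{v(A)}{\max\{1,s(A)\}}\Big\}.
\end{equation}
Let $S$ be the set of items of $S^*$ with value at least $V/K^3$. Call the instance \emph{sparse} if $|S|\le K^{2/3}$ and $v(S^*\setminus S)\le V/K$, and \emph{dense} otherwise.

\medskip\noindent\emph{Dense instances.}
A given epoch receives value at least $V/K^3$ from $S^*$ with probability $1-O(\e)$. Indeed, if $|S|>K^{2/3}$, the epoch misses $S$ with probability at most $\exp(-K^{1/6})$. Otherwise, the value it receives from $S^*\setminus S$ has mean $\mu\ge V/K^{3/2}$ and variance at most $\mu V/K^3$, and Chebyshev's inequality applies. Assume that epochs $1$ and $2$ both receive this much. Rule~\ref{r:all} gives $W_1\ge V/(nK^3)$, and \eqref{eq:grow} gives $W_2\ge V/K^4$. Hence $P\ge Y\ge V>W_i$, and rule~\ref{r:price} runs throughout $(T_3,T_i]$.

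We claim that $q\ge2\theta$, where $\theta:=\theta(S^*)$. Suppose $\theta>0$. In each step of rule~\ref{r:search}, the items of $S^*$ with density at least $\theta$ have expected size at least $3h/4$, and $h\ge K^{1/4}$. By a Chernoff bound, we may assume that their size is at least $h/2$ in every step. A step can then fail only if the threshold exceeds $\theta$. The threshold starts at $K^4W_2\ge V\ge\theta$, so it never drops below $\theta/2$.

If at least half the steps succeed, then $W_3\ge\ell\theta/8\ge10B\theta$. If not, then $\theta\le2K^4W_2\,2^{-\kappa/2}\le W_3/(10B)$. In both cases $q\ge2\theta$. Since $5Bq=W_3$, Lemma~\ref{lem:price} for $S^*$ yields
\[
W_i\ge W_3+v(S^*\cap(T_3,T_i])-5Bq-\Xi=v(S^*\cap(T_3,T_i])-\Xi,
\]
as required.

\medskip\noindent\emph{Sparse instances.}
Here $v(S)\ge V-V/K$ and $\theta(S)=0$. Let $A:=S\cup\{g_{\max}\}$. An epoch receives at most $2\ell K^{-1/3}$ items of $A$ in expectation. By a Chernoff bound, we may assume that every epoch receives at most $\ell K^{-1/6}$.

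Consider a late epoch $k\le i$ with $W_{k-1}\ge V/K^3$. The ladder of rule~\ref{r:late} does not reach its cap, since it would then earn at least $VK^{-5}(\exp(K^{1/6}/2)-1)\ge V$. By Lemma~\ref{lem:ladder},
\begin{equation}\label{eq:late}
W_k-W_{k-1}\ge v(A\cap\I_k)-\ell V/K^2.
\end{equation}
The error terms in \eqref{eq:late} sum to at most $V/K$ over all epochs.

Suppose first that $V\le P$. Then the value of rule~\ref{r:price} has not reached $P$, and every late epoch starts with value at least $Y\ge V/K^3$. Lemma~\ref{lem:price} for $S$, together with \eqref{eq:late}, gives $W_i\ge v(S\cap(T_3,T_i])-\Xi-V/K$. This suffices.

Now suppose that $V>P$. Let $k_1<k_2$ be the first two epochs that meet $A$, with $k_2=\infty$ if there is only one. Let $e_1,e_2$ be the earliest items of $A$ in them, and let $A'$ consist of the other items of $A$ in these epochs. An item $e$ is in $A'$ only if it falls in one of the first two epochs that meet $A\setminus\{e\}$. Hence $\E[w(A')]\le2\e\,w(A)\le4\e V$. We claim that
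\begin{equation}\label{eq:sparse}
W_i\ge w(A\cap(0,T_i])-w(e_1)-w(A')-V/K.
\end{equation}
This is trivial if $i<k_2$. Otherwise, rule~\ref{r:all} gives $W_{k_1}\ge V/(nK^3)$. Then \eqref{eq:grow} and $W_i<V$ give $W_{k_2}\ge v(e_2)\ge V/K^3>Y\ge W_3$. So every epoch $k$ with $k_2<k\le i$ is late and satisfies \eqref{eq:late}. Summing proves \eqref{eq:sparse}. Finally, $w(A)-w(e_1)\ge v(S)\ge V-V/K$, so \eqref{eq:sparse} implies the lemma.
\end{proof}

\subsection{Rounding and Small Capacities}\label{sec:round}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $K\ge C_1\ln n$. For each item, toss a fresh coin $\xi_e\in\{0,1\}$ with mean $x_e$. The knapsack is \emph{open} as long as the sum of $s(e)\xi_e$ over past items is at most $K-1$. Select $e$ if the knapsack is open and $\xi_e=1$. This is always feasible. Let $T_\tau$ be the last checkpoint at which the knapsack is open. Each coin is tossed after its item is fixed, so
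\[
\E[\ALG]=\E\Big[\sum_ex_ev(e)\mathbf 1[\text{open when $e$ arrives}]\Big]\ge\E[W_\tau].
\]

Condition on the green times. The partial sums of $s(e)(\xi_e-x_e)$ form a martingale, even when the red items depend on past decisions. Let $Z\ge0$ be its maximum. By Claim~\ref{clm:rate} and Doob's inequality, $Z$ has conditional second moment $O(K)$. The same claim gives $K-T_\tau\le Z+O(\ell)$. So there is a constant $C_2$ such that a green item with $K-t_e\ge C_2\ell$ arrives after $T_\tau$ with conditional probability $O(K/(K-t_e)^2)$. Averaging over $t_e$ gives $\Pr[t_e>T_\tau]=O(\e+1/\ell)=O(\e)$.

Lemma~\ref{lem:general} holds for all checkpoints and all red items at once, so it applies with $i=\tau$. We get $\E[\ALG]\ge(1-O(\e))V$. For $C_1$ large, this is a ratio of $1+O(\e)$.

Next let $2\le K<K':=C_1\ln n$. Run the fractional algorithm for capacity $K'$, whose benchmark $V'$ is $\Omega(V^*)$. It buys mass at most $2K'$. Use coins of mean $\lambda x_e$ with $\lambda:=K/(8K')$, and keep the knapsack open while the load is at most $K/2$. Given the green times, it stays open to the end with probability at least $1/2$, by Markov's inequality. By Lemma~\ref{lem:general},
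\[
\E[\ALG]\ge(\lambda/2)\,\E[(V'-\Delta)_+]=\Omega(K/\log n)\cdot V^*.
\]
The same rule is feasible for $K=1$ when all sizes equal one.

Finally let $1\le K<2$. With probability $1/2$, treat all sizes and the capacity as one, which earns $\Omega(v(g_2)/\log n)$. Otherwise, ignore the items of size above $1/2$, and double the remaining sizes and the capacity. The benchmark of this instance is at least $V^*-4v(g_2)$, because $S^*$ has at most three items of size above $1/2$ and we omit one more. Together the two options earn $\Omega(V^*/\log n)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section all sizes are one and time runs over $[0,1]$. Instances are padded to $n$ items with red items of value zero at time $1$. The first bound has the same order as the classical one~\cite{Kle}. We include the standard two-instance argument, since our benchmark is different.

\begin{lemma}\label{lem:sqrt}
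For $K$ large and $n\ge2K$, every algorithm has ratio $1+\Omega(1/\sqrt K)$.
\end{lemma}
\begin{proof}
Let $m=\lfloor c\sqrt K\rfloor$ for a small constant $c>0$. The first instance has $K+1$ green items of value $2$, and $m$ red items of value $1$ at independent uniform times. The second has $K+1-m$ green items of value $2$ and $m$ green items of value $1$. The total variation distance between the two inputs on $[0,1/2]$ is that between $\mathrm{Bin}(K+1,\frac12)$ and $\mathrm{Bin}(K+1-m,\frac12)$. This is $O(m/\sqrt K)\le1/8$.

Let $x_1,x_2$ be the expected numbers of items of value $1$ selected by time $1/2$ in the two instances, so $x_2\le x_1+m/8$. In the first, $V^*=2K$ and $\E[\ALG]\le V^*-x_1$. In the second, $V^*=2K-m$ and $\E[\ALG]\le2(K+1-m)+x_2+m/2$. The two losses sum to at least $3m/8-2=\Omega(\sqrt K)$.
\end{proof}

A \emph{ramp} from $a$ to $b$ consists of items of values $2^a,2^{a+1},\dots,2^b$, presented in this order at one instant.\footnote{Ties are only a convenience. One can space the items of a ramp $\zeta$ apart, keeping the green item at its given time. This changes the law of the ramps' starting times by a total variation distance that tends to zero with $\zeta$.}

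\begin{observation}\label{obs:ramp}
Suppose that the endpoint $b$ of a ramp is uniform on $N$ consecutive integers, given its time, its starting point and the earlier input. Suppose that the algorithm selects $\mu$ items in expectation from the longest possible ramp. Then the value it takes from the actual ramp, divided by $2^b$, has expectation at most $2\mu/N$.
\end{observation}
\begin{proof}
The decisions agree with those on the longest ramp until the ramp stops. For every exponent $x$, we have $\E[2^{x-b}\mathbf 1[x\le b]]\le2/N$.
\end{proof}

Call a randomized clairvoyant adversary \emph{$(j,M,\beta)$-hard} if it has the following properties. It uses $j+1$ green items of a common random value $V$, so that $V_j^*=V$. It presents at most $M$ items before the padding, with values $2^x$ for integers $|x|\le M$. It ignores the algorithm's decisions, and every algorithm has $\E[\ALG/V]\le\beta$. Such an adversary rules out every ratio below $1/\beta$ when $n\ge M$.

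\begin{lemma}\label{lem:hard}
For every large integer $L$ and $1\le K\le L^2$, there is a $(1,2^{6L},\beta)$-hard adversary with $1/\beta=1+L/(56K)$.
\end{lemma}
\begin{proof}
Let $N:=4^L$ and $2\le T\le4L+3$. Given times $\tau_1<\dots<\tau_T$, define a \emph{chain} as follows. Draw $h_0$ uniformly from $\{1,\dots,2^{5L}\}$. Put $h_k:=h_{k-1}+U_k$, where the $U_k$ are independent and uniform on $\{N+1,\dots,2N\}$. At time $\tau_k$, present the ramp from $h_{k-1}-L+1$ to $h_k$. A chain has at most $2^{3L}$ items.

Fix an algorithm and a distribution of the times. Let $a_k$ be the expected number of selections among the first $L$ items of ramp $k+1$. Then $\sum_{k<T}a_k\le K$.

To \emph{cut the chain at $k$}, draw $u$ uniformly from $\{0,\dots,L-1\}$ and let $g:=h_k-u$. Stop ramp $k+1$ at exponent $g$ and delete the later ramps. The two items of value $V=2^g$, in ramps $k$ and $k+1$, are green. By Observation~\ref{obs:ramp}, ramp $k+1$ contributes at most $2a_k/L$ to $\E[\ALG/V]$, and ramp $k$ contributes at most $2^L\cdot2K/N$. The earlier ramps contribute at most $2^L\cdot K2^{-N}$. So the first $k$ ramps contribute at most $3K2^{-L}$.

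The adversary must choose $g$ before it sees the green times. We therefore let it draw $g$ uniformly from $\{1,\dots,2^{5L}\}$, and set $h_0:=g+u-(U_1+\dots+U_k)$ afterwards. Given the times, $k$, $u$ and the $U$'s, this shifts the range of $h_0$ by at most $2^{3L}$. The distribution changes by at most $2^{-2L}$ in total variation. As $\ALG/V\le K2^L$, we obtain
\begin{equation}\label{eq:cut}
\E[\ALG/V\mid\text{cut at }k]\le2a_k/L+\eta,\qquad\text{where }\eta:=4K2^{-L}.
\end{equation}

If $K\le L/8$, take $T=2$, let $\tau_1<\tau_2$ be the green times, and cut at $1$. Then $\E[\ALG/V]\le3K/L\le\beta$.

If $K>L/8$, take $T:=\lceil4K/L\rceil+2\le28K/L$ and split $[0,1]$ into $T$ equal slots. Define the $a_k$ with each $\tau_k$ independent and uniform in slot $k$. For each $k<T$, the green times fall in slots $k$ and $k+1$ with probability $2/T^2$. In that case the adversary uses them as $\tau_k,\tau_{k+1}$, samples the earlier times, and cuts at $k$. In all other cases it presents only the first ramp of a chain cut at $1$, at the earlier green time, and lets the second green item arrive alone. The algorithm then has $\E[\ALG/V]\le1+\eta$. By \eqref{eq:cut}, overall
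\[
\E[\ALG/V]\le1+\eta-\frac2{T^2}\Big(T-1-\frac{2K}L\Big)\le1+\eta-\frac1T\le1-\frac1{2T}\le\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L:=\lfloor(\log_2n)/6\rfloor$. If $K\le L^2$, then $L/K\ge1/\sqrt K$ and Lemma~\ref{lem:hard} applies. Otherwise $1/\sqrt K>L/K$ and Lemma~\ref{lem:sqrt} applies.
\end{proof}

\section{Leaving Out More Items}

We now prove Theorem~\ref{thm:j}. Constants in this section may depend on $j$, and $V:=V_j^*$.

\subsection{The Algorithm}

Define $\lambda_0:=n$ and $\lambda_k:=\max\{1,\ln\lambda_{k-1}\}$. Let $\ell$ be a large constant times $B+\lambda_j$. Replace rule~\ref{r:wide} by the $j$ ladders $\Ladder(W_{i-1},d_k,\ell/(2j))$, where $d_k:=1/\lambda_k$ for $1\le k<j$ and $d_j:=1$. Since $d(e^{x/d}-1)\ge e^x-1$ for $d\le1$, each of them buys mass at most $\ln(W_i/W_{i-1})$. So the proof of Claim~\ref{clm:rate} still applies.

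If ladder $k$ reaches its cap, it earns at least $K^4\lambda_{k-1}W_{i-1}$. Hence Lemma~\ref{lem:ladder} gives, for every set $A$ arriving in epoch $i$,
\[
W_{i-1}\ge\frac V{K^4\lambda_{k-1}}\quad\Longrightarrow\quad W_i\ge\min\Big\{V,\ \frac{d_k\,v(A)}{\max\{1,s(A)\}}\Big\}.
\]
Call an epoch \emph{loaded} if it contains a set $A$ with $v(A)/\max\{1,s(A)\}\ge V/K^4$. By rule~\ref{r:all} and induction, the value collected after $k$ loaded epochs is at least $V/(K^4\lambda_{k-1})$, for $1\le k\le j$. So the conclusion of \eqref{eq:grow} holds in every epoch that follows $j$ loaded ones.

Move rule~\ref{r:search} to epoch $j+2$, with initial threshold $K^4W_{j+1}$. Define $q,Y,P$ from $W_{j+2}$, and start rules~\ref{r:price} and~\ref{r:late} after that epoch. In the proof of Lemma~\ref{lem:general}, add all of $g_1,\dots,g_j$ to $S^+$ and to $A$, each with weight $\max_{e\in S^*}v(e)$. That proof uses \eqref{eq:grow} in two places.
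\begin{itemize}[itemsep=1pt]
\item In a dense instance, the first $j+1$ epochs are loaded by $S^*$ with probability $1-O(\e)$. Then $W_{j+1}\ge V/K^4$, as needed.
\item In a sparse instance with $V>P$, use the first $j+1$ epochs that meet $A$, with earliest items $e_1,\dots,e_{j+1}$. These epochs are loaded, so the value collected after the last one is at least $v(e_{j+1})$. Thus \eqref{eq:sparse} holds with $w(e_1)+\dots+w(e_j)$ in place of $w(e_1)$. The $j$ added weights cover this loss, and each item lies in $A'$ with probability at most $(j+1)\e$.
\end{itemize}
The rounding of \S\ref{sec:round} applies with $K'=O(\lambda_j)$. For $K<2$, replace $v(g_2)$ by $v(g_{j+1})$ and the factor $4$ by $j+3$. This proves the upper bound.

\subsection{The Lower Bound}

\begin{claim}\label{clm:lift}
If there is a $(j,M,\beta)$-hard adversary with $M\ge2$, then there is a $(j+1,\,2^{8M},\,\beta+3K2^{-M})$-hard adversary.
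\end{claim}
\begin{proof}
Let the given adversary draw its green value $2^g$. Draw $\sigma$ uniformly from $\{1,\dots,2^{7M}\}$, and use $j+2$ green items of value $V=2^{g+\sigma}$. Let $N:=2^{3M}$, and draw $U$ uniformly from $\{N+1,\dots,2N\}$. At the first green time, present the ramp from $\sigma+M-U$ to $\sigma+M$. It contains an item of value $V$, which is the green one.

The other $j+1$ green times are independent and uniform in the remaining interval. Run the given adversary there, with time rescaled and values multiplied by $2^\sigma$. The visible ramp is independent of the unscaled run, so this part contributes at most $\beta$ to $\E[\ALG/V]$.

Up to total variation distance $2N/2^{7M}$, the start of the ramp is independent of $U$. The whole ramp is worth less than $2\cdot2^{\sigma+M}$, and $2^{\sigma+M}\le2^{2M}V$. By Observation~\ref{obs:ramp}, the ramp contributes at most $2^{2M}(2K/N+4N/2^{7M})\le3K2^{-M}$.
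\end{proof}

Apply Claim~\ref{clm:lift} $j-1$ times to the adversary of Lemma~\ref{lem:hard}. The result has at most $n$ items for some $L=\Omega(\log^{(j)}n)$. For $K\le L^2$, the added error is doubly exponentially small in $L$, so the ratio remains $1+\Omega(L/K)$. For $K>L^2$, repeat the proof of Lemma~\ref{lem:sqrt} with $K+j$ in place of $K+1$. The two losses then sum to at least $3m/8-2j$. This completes the proof of Theorem~\ref{thm:j}.

\section{Conclusion}

For a knapsack, an adversary that knows all the random arrival times adds $\Theta((\log n)/K)$ to the classical loss of $\Theta(1/\sqrt K)$. Two questions remain. Our analysis orders the items by a single density, and we do not know the optimal loss against a clairvoyant adversary when there are several resources. Also, the constants in Theorem~\ref{thm:j} depend on $j$. Does a budget of $O(\e^{-2})$ suffice if the benchmark omits $O(\log^*n)$ items?

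\appendix
\section{Proof of the Discrepancy Bound}\label{app:disc}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Let $X(J):=s(A\cap J)-s(A)|J|/K$. Consider the dyadic cells of $(0,K]$ whose length $h$ satisfies $\gamma^{-2}/4\le h\le K/2$. There are at most $8K\gamma^2$ of them. For a cell $(a,a+h]$, the process
\[
M(t):=\frac{X((a,a+t])}{1-t/K}=\sum_{e\in A}s(e)\Big(1-\frac{\mathbf 1[t_e\notin(a,a+t]]}{1-t/K}\Big),\qquad0\le t\le h,
\]
is a martingale. At $t=h$ its terms are independent, centered and bounded by one in absolute value, with total variance at most $2h$. Hence $\E[e^{\pm\lambda M(h)}]\le e^{2\lambda^2h}$ for $0\le\lambda\le1$. Doob's inequality with $\lambda=\gamma/64$ gives
\[
\Pr\Big[\sup_{t\le h}|X((a,a+t])|>\frac{\gamma h}{16}+\frac z\gamma\Big]\le2e^{-z/64}.
\]
With probability at least $1-16K\gamma^2e^{-z/64}$, this event occurs for no cell and no item of $A$ arrives at time $0$.

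Every interval $J\subseteq(0,K]$ is covered by two cells of a common length $h\le\max\{2|J|,\gamma^{-2}\}$. So $X(J)$ is a signed sum of at most four quantities $X((a,a+t])$, or left limits of these. It follows that $|X(J)|\le\gamma h/4+4z/\gamma\le\gamma|J|/2+(4z+1)/\gamma$.
\end{proof}

\end{document}
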